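\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\OpO}{\mathrm{Op}_{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\Phat}{\hat{\mathcal{P}}}
\newcommand{\Qhat}{\hat{\mathcal{Q}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Exactly Constrained Noncommutative Quantum Mechanics
on a Curved Space of Arbitrary Codimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A particle on a compact submanifold $G(x)=0$ of arbitrary codimension is
quantized in a noncommutative phase space. For hypersurfaces, Nakamura
obtained the corrections due to the uncertainty relations among the
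constraints as formal power series. We show that these series can diverge,
and that the resulting noncommutative system leaves the hypersurface
already in the classical limit. We then construct a self-adjoint
Hamiltonian whose asymptotic expansion contains the uncertainty corrections
to all orders. Below any given energy, for small fixed noncommutativity
parameters and small $\hbar$, we obtain a quantum system in which the
reduced constraint operators are exactly zero. Its commutators reproduce
the Dirac bracket without expansion in the noncommutativity parameters.
\end{abstract}

\section{Introduction}

A particle confined to a submanifold $G(x)=0$ of Euclidean space is a basic
model of quantum mechanics on a curved space. It has been treated by
thin-layer limits \cite{SJ} and as a system with second-class constraints,
where $G=0$ may be replaced by $\dot G=0$ \cite{HIM}. Noncommuting
coordinates \cite{Der} make the quantization of the constraints much harder.

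Nakamura studied this problem for hypersurfaces with the projection operator
method (POM) \cite{N4}, which removes constraints by means of an associated
canonically conjugate set (ACCS). In \cite{N3} the noncommutativity is
introduced first and the hypersurface afterwards. The last projection is
performed there only to first order in $\hbar$ and in the noncommutativity
parameters, and the exact construction is left open. In \cite{N2,N1} the
order of the projections is reversed and all orders are obtained. The most
complete result is that of \cite{N1}, whose Hamiltonian includes the
corrections due to the uncertainty relations among the constraints.

That result falls short of an exact quantum system on the hypersurface in
two ways. First, its last projection destroys the constraint. On every
closed hypersurface, if the coordinates do not commute, $G$ is not conserved
even classically (Appendix A). Second, its series are formal. On the
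three-sphere, the series on which its final Hamiltonian is built diverges
for every $\hbar\neq0$ (Appendix B).

Here we remove both defects, and with them the restrictions to codimension
one and to special noncommutativity matrices. We construct a self-adjoint
Hamiltonian with discrete spectrum that has the ACCS-expansion as its
asymptotic series. On its spectral subspace below a given energy we then
make all matrix elements of the constraints vanish exactly, at nonzero
$\hbar$. The noncommutativity parameters must be small in terms of this
energy, but they are held fixed and are never expanded in. This carries out
the task left open in \cite{N3} for compact submanifolds and bounded
energies. The precise statement is in Sect.~4.5.

Several ingredients come from earlier work. The Lagrangian and the Gaussian
state are taken from \cite{N1}, and the order of the projections from
\cite{N3}. Formal deformations of the Dirac bracket were constructed in
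\cite{BGL,KRF}, and canonical bases for holonomic constraints are discussed
in \cite{KRF}. Describing second-class constraints by a subspace of states
is the idea of the Gupta--Bleuler method \cite{KG} and of Klauder's method
\cite{Kl}. States that are Gaussian across a submanifold of phase space are
standard in microlocal analysis \cite{BG}, and our deformation argument
follows Moser's \cite{Mo}. To our knowledge, the operator construction for
the noncommutative system and the exact solution of its constraints are new.

In Sect.~2 we put the ACCS-expansion in closed form and list the estimates
to be used. Sect.~3 defines the initial system. Sect.~4 performs the
projections and arrives at the constrained system. Sect.~5 discusses the
result and its limits.

\section{ACCS-Expansion in Closed Form}

We write $\Op$ for Weyl quantization, $\{\,,\}$ for the Poisson bracket and
$J$ for the standard symplectic matrix. Repeated indices are summed.

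\subsection{Projection as a Gaussian average}

Let $Z_1,\dots,Z_{2n}$ be an ACCS, so that
$[Z_\alpha,Z_\beta]=i\hbar J_{\alpha\beta}$. Represent an operator by its
Weyl symbol $O(Z)$ in these variables, with values in the operators
commuting with $Z$. The symmetrized product with $Z_\alpha$ then acts as
multiplication by $Z_\alpha$, and $(i\hbar)^{-1}[Z_\alpha,\cdot\,]$ acts as
$J_{\alpha\beta}\partial_\beta$. The projection $\Phat$ of the POM
annihilates symmetrized products with $Z$ and fixes symbols independent of
$Z$. Hence $\Phat O=O(0)$. With the uncertainty corrections $\Qhat$
included, the ACCS-expansion, Eq.~(2.24) of \cite{N1}, reads
\begin{equation}\label{series}
(\Phat+\Qhat)O=\exp\Big(\frac{\hbar}{4}\Delta_Z\Big)O\,\Big|_{Z=0}.
\end{equation}
This is the asymptotic series of the expectation value in the oscillator
ground state,
\begin{equation}\label{gauss}
\langle O\rangle=(\pi\hbar)^{-n}\int e^{-Z^2/\hbar}\,O(Z)\,d^{2n}Z .
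\end{equation}
For linear constraints $Z$ acts on a tensor factor of the Hilbert space, and
we use (\ref{gauss}) as the definition of the projection. For nonlinear
constraints $Z$ exists only near the constraint surface, and the ground
state will be replaced by an isometry.

\subsection{Semiclassical estimates}

Call a symbol on $\R^{2N}$ {\it localized} if it has an asymptotic expansion
$\sum_j\hbar^jb_j$ in the Schwartz space, with all $b_j$ supported in one
compact set. Call it {\it admissible} if it is a localized symbol plus a
polynomial in the phase-space variables and $\hbar$. Admissible symbols are
closed under operator products. Besides the Weyl calculus we use three
standard facts \cite{Zw}.

\medskip\noindent{\bf (S1) Egorov's theorem.}
Let $F_t$ be a smooth family of real functions supported in a fixed compact
set, with time-one flow $\kappa$. Let $U=U_1$, where
$i\hbar\partial_tU_t=\Op(F_t)U_t$ and $U_0=1$. For admissible $a$, the
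operator $U^\dagger\Op(a)U$ has an admissible symbol
$a\circ\kappa+O(\hbar^2)$ with the same polynomial part as $a$. Its expansion
depends locally on $a\circ\kappa$. The same holds with $U$ replaced by
$e^{-i\Op(g)}$ for real localized $g$. In that case the expansion is the
commutator series $a+\hbar\{a,g\}+O(\hbar^2)$.

\medskip\noindent{\bf (S2) Change of coordinates.}
On half-densities, a Weyl symbol transforms as a function on the cotangent
bundle, up to local corrections of order $\hbar^2$.

\medskip\noindent{\bf (S3) Energy localization.}
Let $A$ be a self-adjoint semiclassical pseudodifferential operator of order
two on a compact manifold $M$. Suppose that its leading symbol is at least
$c|\rho|^2-c'$ with $c>0$, and exceeds $E$ outside a compact subset of a
bounded open set $B\subset T^*M$. Let $\Pi_E$ be its spectral projection
onto $(-\infty,E]$. If the expansion of the symbol of a pseudodifferential
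operator $D$ begins on $B$ with $\hbar^nd$, then
\begin{equation}\label{loc}
\|D\Pi_E\|\le\hbar^n\big(\sup_B|d|+o(1)\big).
\end{equation}
In particular $D\Pi_E=O(\hbar^\infty)$ if the expansion vanishes on $B$.
Moreover $(1-\Pi_E)D\Pi_{E'}=O(\hbar^\infty)$ for any $D$ and $E'<E$. These
statements follow from the functional calculus and the sharp G\aa rding
inequality.

\section{Initial Hamiltonian System $\mcS$}

Let $G:\R^N\to\R^k$ be smooth, with $1\le k<N$. Assume that $M=G^{-1}(0)$ is
nonempty and compact and that $dG$ has rank $k$ on $M$. After modifying $G$
away from $M$, we may assume that $G$ and all its derivatives are bounded.
Put $\mcG^{ab}=\nabla G^a\cdot\nabla G^b$, with inverse $\mcG_{ab}$ near $M$,
and
\[
\nu_a=\mcG_{ab}\nabla G^b,\qquad \nu_a\cdot\nabla G^b=\delta_a^b .
\]
Let $\Gamma(\sigma,s)$ be the image of $\sigma\in M$ under the time-one flow
of $s^a\nu_a$. Then $G(\Gamma(\sigma,s))=s$, and $\Gamma$ is a diffeomorphism
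of $M\times\{|s|<2r\}$ onto a neighbourhood of $M$ if $r$ is small. We call
the image of $\{|s|<r\}$ the {\it tube}.

Fix an energy $E>0$ and put $R=\sqrt{2E}+2$. Fix also a real function
$\chi\in C_c^\infty(\R^{2N})$ that is supported over the tube and equals $1$
near $\{x\in M,\ |v|\le R+1\}$.

The Lagrangian is that of \cite{N1} with $k$ multipliers,
\begin{equation}
\mathsf L=\dot x\cdot v-\lambda_a\dot G^a(x)-\tfrac12\dot u\cdot\Theta u
-\tfrac12v^2 .
\end{equation}
Here $u\in\R^m$, and $\Theta$ is any antisymmetric $m\times m$ matrix.

\medskip\noindent{\bf i) Canonical pairs and constraints.}
The canonical pairs are $(x,p^x)$, $(v,p_v)$, $(\lambda,p_\lambda)$ and
$(u,p_u)$. The constraint set $\mcK$ consists of
\begin{equation}
\begin{gathered}
\phi^{(1)}=v-p^x-\lambda_a\nabla G^a,\qquad \phi^{(2)}=p_v,\qquad
\phi^{(3)a}=p_\lambda^a,\\
\phi^{(4)}=p_u+\tfrac12\Theta u,\qquad \psi^a=\nabla G^a\cdot v .
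\end{gathered}
\end{equation}

\noindent{\bf ii) Hamiltonian.}
The Hamiltonian is the Weyl quantization of
\begin{equation}\label{h}
\begin{aligned}
h&=\tfrac12v^2-v\cdot\phi^{(1)}
+\mu_a\big(\nabla G^a\cdot\phi^{(2)}+\phi^{(3)a}\big),\\
\mu_a&=-\chi(x,v)\,\mcG_{ab}\,v_iv_j\,\partial_i\partial_jG^b .
\end{aligned}
\end{equation}
On the constraint surface it gives $\dot x=v$, $\dot v=\mu_a\nabla G^a$ and
$\dot\lambda_a=\mu_a$, so all constraints are preserved where $\chi=1$. For
$k=1$ and $\chi=1$ it is the Hamiltonian of \cite{N1}. The cutoff is needed
because $\mcG_{ab}$ is singular at the critical points of $G$. It does not
affect any series (\ref{series}) evaluated at a point near which $\chi=1$.

\medskip\noindent{\bf iii) Conserved charge.}
Introduce
\begin{equation}
\tilde p=p^x+\lambda_a\nabla G^a,\qquad Q^a=p_\lambda^a+G^a(x).
\end{equation}
The pairs $(x,\tilde p)$ and $(\lambda,Q)$ are canonical, since they arise
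from the old ones by conjugation with $e^{i\lambda_aG^a/\hbar}$. As $h$ is
linear in the momenta, this conjugation respects its Weyl ordering. In the
new variables
\[
\phi^{(1)}=v-\tilde p,\qquad \phi^{(3)}=Q-G,
\]
and $\lambda$ appears neither in $\mcK$ nor in $h$. All these operators
therefore commute with $Q$ and decompose over its spectrum. The value of $Q$
labels the level set of $G$, and we work in the fibre $Q=0$.

\section{Sequential Projections for $\mcK$}

\subsection{Classification of $\mcK$}

We split the constraints into
\[
\mcK^{(A)}=\{\phi^{(1)},\phi^{(2)}\},\qquad
\mcK^{(B)}=\{\phi^{(3)},\psi\},\qquad
\mcK^{(C)}=\{\phi^{(4)}\},
\]
and eliminate them in the order $A,C,B$:
\[
\mcS\ \xrightarrow{\ \mcK^{(A)}\ }\ \mcS^{(1)}\
\xrightarrow{\ \mcK^{(C)}\ }\ \mcS^{(2)}\
\xrightarrow{\ \mcK^{(B)}\ }\ \mcS^{(3)}\ \longrightarrow\ \mcS^* .
\]
In \cite{N1} the order is $A,B,C$, and the constraints added to $\mcK^{(C)}$
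involve $p^x$, which does not commute with $Q$. Ours will commute with $Q$.

\subsection{Construction of $\mcS^{(1)}$}

The ACCS of $\mcK^{(A)}$ is $\zeta=v-\tilde p$, $\pi=p_v$. The operators
$x-\pi$ and $\tilde p$ commute with it and form canonical pairs. We rename
them $x$ and $v$, so the old variables become $x+\pi$ and $v+\zeta$. The first
two terms of (\ref{h}) become $\frac12v^2-\frac12\zeta^2$. Applying
(\ref{gauss}) in $(\zeta,\pi)$ gives
\begin{equation}\label{h1}
h^{(1)}=\tfrac12v^2-\frac{N\hbar}{4}
+\Big\langle\mu_a(x+\pi,v+\zeta)
\big[\pi\cdot\nabla G^a(x+\pi)-G^a(x+\pi)\big]\Big\rangle .
\end{equation}
Since $\mu_a\in C^\infty_c$, the integral converges, and Taylor's formula
shows that it is a localized symbol. As in \cite{N1}, the remaining
constraints are carried along by $\Phat$. Thus $\mcK^{(B)}$ becomes the set
of Weyl-ordered operators $-G^a(x)$ and $\nabla G^a\cdot v$.

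\subsection{Construction of $\mcS^{(2)}$}

Put $z=(x,v)$. We add to $\mcK^{(C)}$ the constraints $u-Cz$, where $C$ is a
constant $m\times2N$ matrix. On the surface $\phi^{(4)}=u-Cz=0$ the
symplectic potential is
\[
v\cdot dx+\tfrac12u\cdot\Theta\,du
=\tfrac12z\cdot(J^{-1}+C^T\Theta C)\,dz+\mbox{(exact form)} .
\]
So these linear constraints are second class precisely when the matrix
\begin{equation}\label{Om}
\Omega=(J^{-1}+C^T\Theta C)^{-1}
\end{equation}
exists. Choose a linear ACCS $Z'$ for them. Then $z=\Phat z+\Lambda Z'$ for a
constant matrix $\Lambda$. Renaming $\Phat z$ as $z$, we obtain
\begin{equation}\label{h2}
[z^A,z^B]=i\hbar\,\Omega^{AB},\qquad
h^{(2)}(z)=\big\langle h^{(1)}(z+\Lambda Z')\big\rangle .
\end{equation}
The symbol $h^{(2)}$ is admissible. Its polynomial part is
$\frac12v^2+\mbox{const}\cdot\hbar$, and its leading term is
$h_0=\frac12v^2-\mu_aG^a$.

The model of \cite{N1} has $m=N$, an antisymmetric matrix $\Xi$ commuting
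with $\Theta$, and $C=(I-\frac14\Theta\Xi)^{-1}(\frac12\Xi,\ I)$. For this
choice (\ref{Om}) becomes
\begin{equation}\label{OmN}
\Omega=(I+\tfrac14\Theta\Xi)^{-2}
\begin{pmatrix}\Theta&I+\frac1{16}(\Theta\Xi)^2\\[2pt]
-I-\frac1{16}(\Theta\Xi)^2&-\frac14\Theta\Xi^2\end{pmatrix},
\end{equation}
which is the algebra (4.49) of \cite{N1}. With $m=2N$ and $C=I$, every
invertible antisymmetric $\Omega$ occurs.

From now on $\Omega$ is arbitrary, subject to
$\eps=\|\Omega-J\|\le\eps_0$. The number $\eps_0>0$ will be decreased
finitely many times, depending only on $G$, $E$ and the cutoffs. Let
$L=(\Omega J^{-1})^{1/2}=I+O(\eps)$. The matrix $A=\Omega J^{-1}$ satisfies
$AJ=JA^T$. Hence $LJ=JL^T$ and $LJL^T=\Omega$. We therefore represent
(\ref{h2}) on $L^2(\R^N)$ by $z=Lw$, where $w=(q,p)$ is the standard
canonical set, and write
\[
\OpO(a)=\Op(a\circ L).
\]

\subsection{Construction of $\mcS^{(3)}$}

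\subsubsection{ACCS of $\mcK^{(B)}$ for $\Omega=J$}

For $k=1$ the ACCS of \cite{N1} consists of $\nu\cdot v$ and $-G$. For
$k\ge2$ the functions $\nu_a\cdot v$ cannot be used, because the vector
fields $\nu_a$ need not commute. We use instead the commuting fields
$e_a=\partial\Gamma/\partial s^a$, cut off between $|s|=r$ and $|s|=2r$, and
put
\begin{equation}
T_a=G^a(x),\qquad T_{k+a}=e_a(x)\cdot v,\qquad \hat T_\alpha=\OpO(T_\alpha).
\end{equation}
Since $e_a=\nu_a$ on $M$, the equations $T=0$ are equivalent to $G=\psi=0$.
They define the tangent bundle $TM$. For $k=1$ we have $e=\nu$ on the whole
tube.

Let $(\sigma,\rho;s,\xi)$ be the canonical coordinates induced by $\Gamma$
over the tube, and put $Z=(s,\xi)$. Then $T=Z$ there. The set $\{Z=0\}$ is
identified with $T^*M$, with $|\rho|=|v|$. Let $B=\{|\rho|<R\}$.

Write $d^Nq=\mathcal J(\sigma,s)\,d\sigma\,d^ks$ on the tube. Let $\Phi_0(s)$
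be the normalized product of $e^{-s^2/2\hbar}$ with a fixed radial bump
function that equals $1$ near $0$ and is supported in $|s|<r$. Put
$\Phi_a=(2/\hbar)^{1/2}s^a\Phi_0$. Define $V_i:L^2(M)\to L^2(\R^N)$ by
\begin{equation}
(V_if)(\Gamma(\sigma,s))=\mathcal J^{-1/2}f(\sigma)\Phi_i(s)
\qquad(i=0,1,\dots,k).
\end{equation}
Then $V_0$ is an isometry and $V_i^\dagger V_j=\delta_{ij}+O(\hbar^\infty)$.

Let $a$ be admissible, and let $a^\sharp(\sigma,\rho;Z)$ be the Weyl symbol
of $\Op(a)$ in the tube coordinates. Then $V_i^\dagger\Op(a)V_j$ is a
pseudodifferential operator on $M$. Its symbol $a_{ij}$ satisfies, for
$b,c\ge1$,
\begin{equation}\label{comp}
\begin{aligned}
a_{00}&\sim\exp(\tfrac\hbar4\Delta_Z)\,a^\sharp\big|_{Z=0},\\
a_{0b}&=(\hbar/2)^{1/2}(\partial_{s^b}-i\partial_{\xi_b})\,
a^\sharp\big|_{Z=0}+O(\hbar^{3/2}),\\
a_{bc}&=\delta_{bc}\,a^\sharp\big|_{Z=0}+O(\hbar).
\end{aligned}
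\end{equation}
To see this, multiply $\Op(a)$ on both sides by a cutoff in $s$ that equals
$1$ on the support of the $\Phi_i$. This does not change
$V_i^\dagger\Op(a)V_j$. The $\Phi_i$ may now be replaced by the uncut
oscillator states, with an exponentially small error. The matrix element in
$s$ is the integral of $a^\sharp$ against the Wigner function of the two
states, which is a polynomial in $Z/\sqrt\hbar$ times the Gaussian in
(\ref{gauss}). Taylor's formula gives (\ref{comp}), using
$\langle0|s|1\rangle=(\hbar/2)^{1/2}$ and
$\langle0|\xi|1\rangle=-i(\hbar/2)^{1/2}$. The polynomial part of $a$ yields a
differential operator, and the localized part a smoothing operator.

\subsubsection{ACCS of $\mcK^{(B)}$ for general $\Omega$}

For $\Omega\ne J$ the $\hat T_\alpha$ are no longer canonical. We obtain an
ACCS by transporting $Z$ with a unitary operator.

\medskip\noindent{\bf i) Classical transport.}
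For $0\le t\le1$ put $T^t(w)=T\big(w+t(L-I)w\big)$ and
$K^t_{\alpha\beta}=\{T^t_\alpha,T^t_\beta\}$. On the support of $\chi$ we have
$K^t=J+O(\eps)$, so we can define
\begin{equation}\label{F}
F_t=-\chi\,T^t_\beta\,\big((K^t)^{-1}\big)^{\beta\alpha}\,
\partial_tT^t_\alpha .
\end{equation}
This function is $O(\eps)$ together with its derivatives. Trajectories of
its flow that start in $\bar B$ therefore stay in the interior of
$\{\chi=1\}$. Along them,
\[
\frac{d}{dt}T^t_\gamma=\partial_tT^t_\gamma+\{T^t_\gamma,F_t\}
=-T^t_\beta\,\Big\{T^t_\gamma,\big((K^t)^{-1}\big)^{\beta\alpha}
\partial_tT^t_\alpha\Big\}.
\]
This system is linear and homogeneous in $T^t$, so $T^t$ remains zero.

Let $\kappa$ be the time-one flow. The map $L\circ\kappa$ is a Poisson
isomorphism from the bracket $J$ to the bracket $\Omega$. Hence
\begin{equation}\label{iota}
\iota=L\circ\kappa\big|_{\bar B}:\ \bar B\longrightarrow TM
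\end{equation}
is a symplectic embedding, where $TM$ carries the Dirac bracket $\{\,,\}_D$
of $\Omega$ and $T$. Running the flow backwards shows that the image of
$\iota$ contains all tangent vectors with $|v|\le R-1$. The functions
\[
\tau_\alpha=(\chi T_\alpha)\circ L\circ\kappa
\]
vanish on $\bar B$. Near $\bar B$ they equal $Z_\alpha+O(\eps)$, together with
their derivatives.

\medskip\noindent{\bf ii) Quantum transport.}
Let $U$ be the propagator of $\Op(F_t)$, as in (S1). For a real localized
symbol $g$, to be determined, put
\begin{equation}\label{V}
\mcU=Ue^{-i\Op(g)},\qquad V=\mcU V_0,\qquad a^V=V^\dagger\OpO(a)V .
\end{equation}
The operators $\mcU Z_\alpha\mcU^\dagger$ are exactly canonical on
$\mcU C_c^\infty(\mbox{tube})$, and they form our ACCS. By (S1), (S2) and
(\ref{comp}), $a^V$ is a pseudodifferential operator for every admissible
$a$. Its symbol is the ACCS-expansion
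\begin{equation}\label{exp}
\exp(\tfrac\hbar4\Delta_Z)\,\tilde a^{\,\sharp}\big|_{Z=0},\qquad
\Op(\tilde a)=\mcU^\dagger\OpO(a)\,\mcU .
\end{equation}
On $B$ its leading term is the leading term of $a$ composed with $\iota$.

We choose $g\sim\sum_{n\ge0}\hbar^n\chi\,g_n^\beta(\sigma,\rho)Z_\beta$ so that
\begin{equation}\label{allorders}
\mbox{the expansion of $(\chi T_\alpha)^V$ vanishes to all orders on
$\bar B$.}
\end{equation}
The leading term vanishes because $\tau_\alpha=0$ on $\bar B$. Let $n\ge1$,
and suppose that the terms of $g$ of order less than $n-1$ have been chosen
so that the expansion is $\hbar^nf_\alpha+O(\hbar^{n+1})$ on $\bar B$. The
$f_\alpha$ are real smooth functions on $\bar B$, independent of the chart.
By (S1), adding $\hbar^{n-1}\chi g_{n-1}^\beta Z_\beta$ to $g$ changes the
expansion on $\bar B$ by
$\hbar^n\{\tau_\alpha,Z_\beta\}g_{n-1}^\beta+O(\hbar^{n+1})$. The matrix
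$\{\tau_\alpha,Z_\beta\}=J_{\alpha\beta}+O(\eps)$ is invertible, so we can solve
\begin{equation}\label{rec}
\{\tau_\alpha,Z_\beta\}\,g_{n-1}^\beta=-f_\alpha\quad\mbox{on }\bar B
\end{equation}
and extend the solution smoothly to $T^*M$. The same matrix occurs at every
order, so one $\eps_0$ serves for all $n$. Borel's lemma now gives a real
localized $g$ satisfying (\ref{allorders}).

At the first step $f_\alpha=\frac14\Delta_Z\tau_\alpha$. For $a$ independent
of $\hbar$, with $b=a\circ L\circ\kappa$, the symbol of $a^V$ on $B$ thus
begins with
\begin{equation}
b+\hbar\Big(\tfrac14\Delta_Zb+\{b,Z_\beta\}g_0^\beta\Big)+O(\hbar^2)
\qquad(Z=0).
\end{equation}
If $\Omega=J$, then $F_t=0$ and $V_0^\dagger\hat T_\alpha V_0=0$, and we take
$\mcU=1$.

\subsubsection{Projected Hamiltonian}

We define
\begin{equation}\label{H3}
H^{(3)}=V^\dagger\,\OpO(h^{(2)})\,V\qquad\mbox{on }C^\infty(M).
\end{equation}
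By (S1), conjugation by $\mcU$ does not change the polynomial part of the
symbol. That part is $\frac12|L_{vq}q+L_{vp}p|^2$ plus a constant, where the
block $L_{vp}=I+O(\eps)$ is invertible. Its compression by $V_0$ is a
symmetric second-order differential operator on $M$, with top-order symbol
\[
\frac12\int\Phi_0(s)^2\,\Big|L_{vp}\,\rho_\mu\nabla\sigma^\mu
(\Gamma(\sigma,s))\Big|^2d^ks\ >\ 0\qquad(\rho\ne0).
\]
The rest of $H^{(3)}$ is bounded and symmetric. Hence, for every
$0<\hbar\le1$, $H^{(3)}$ is essentially self-adjoint, is bounded below and has
discrete spectrum.

The leading semiclassical symbol of $H^{(3)}$ is
$h_0\circ L\circ\kappa|_{Z=0}$. Since $h_0=\frac12v^2$ on $TM$, this symbol
equals $(\frac12v^2)\circ\iota$ on $B$. On all of $T^*M$ it equals
\[
\tfrac12|\rho|^2+O(\eps)(1+|\rho|^2).
\]
As $\frac12(R-1)^2\ge E+\frac12$, it exceeds $E$ for $|\rho|\ge R-1$ when
$\eps_0$ is small. So (S3) applies to $H^{(3)}$.

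\subsection{Constraint Quantum System $\mcS^*$}

Let $\Pi=\Pi_E$ be the spectral projection of $H^{(3)}$, and let $\mcH^*$ be
its range. By Weyl's law, $\dim\mcH^*$ is asymptotic to
$(2\pi\hbar)^{-(N-k)}$ times the Liouville volume of $\{v^2\le2E\}$ in $TM$.
So far the constraints vanish only to all orders in $\hbar$. We now make
them vanish exactly on $\mcH^*$.

\subsubsection{Exact solution of the constraints}

Let $Y_i$ be the restriction of $\mcU V_i$ to $\mcH^*$. For admissible $a$,
apply (\ref{comp}) and (\ref{loc}) to $\OpO(a)^\dagger\OpO(a)$. This shows
that $\OpO(a)Y_i=O(1)$. It also shows that $\OpO(a)Y_i=O(\hbar^\infty)$ if
the expansion of $a$ vanishes near $\iota(\bar B)$.

The cutoff in (\ref{allorders}) can be removed:
\begin{equation}\label{uncut}
\OpO\big((1-\chi)T_\alpha\big)\,Y_i=O(\hbar^\infty).
\end{equation}
Indeed, put $A=\OpO((1-\chi)T_\alpha)$. Choose $\chi_1\in C_c^\infty$ equal to
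$1$ near $\iota(\bar B)$ and supported in the interior of $\{\chi=1\}$. Then
$A\,\OpO(\chi_1)=O(\hbar^\infty)$, because the supports are disjoint. Also
$\|Af\|\le\mbox{const}\,\|\OpO(1+z^2)f\|$ for all Schwartz functions $f$.
Finally, $\OpO(1+z^2)\OpO(1-\chi_1)$ has an admissible symbol whose expansion
vanishes near $\iota(\bar B)$. These three facts give (\ref{uncut}).

Define matrices on $\mcH^*$ by
$t_\alpha^{ij}=(2/\hbar)^{1/2}\,Y_i^\dagger\hat T_\alpha Y_j$. From
(\ref{loc}), (\ref{comp}), (\ref{allorders}), (\ref{uncut}) and
$\tau=Z+O(\eps)$, we obtain in operator norm, for $a,b\ge1$,
\begin{equation}\label{t}
\begin{aligned}
t_\alpha^{00}&=O(\hbar^\infty),&
t_a^{0b}&=\delta_{ab}+O(\eps)+o(1),\\
t_\alpha^{ab}&=O(1),&
t_{k+a}^{0b}&=-i\delta_{ab}+O(\eps)+o(1).
\end{aligned}
\end{equation}
We seek a map $W'=Y_0+Y_bX_b$, with complex matrices $X_1,\dots,X_k$ on
$\mcH^*$, such that $W'^\dagger\hat T_\alpha W'=0$. This condition reads
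\begin{equation}\label{quad}
t^{00}_\alpha+(\mcL X)_\alpha+X_a^\dagger t_\alpha^{ab}X_b=0,\qquad
(\mcL X)_\alpha=t_\alpha^{0b}X_b+X_b^\dagger t_\alpha^{b0}.
\end{equation}
Here $\mcL$ is a real-linear map from $k$-tuples of complex matrices to
$2k$-tuples of Hermitian matrices. Give both spaces the maximum of the
operator norms of the entries. By (\ref{t}), $\mcL$ differs by
$O(\eps)+o(1)$ from the map
\[
X\longmapsto(A_a,A_{k+a})=\big(X_a+X_a^\dagger,\ -i(X_a-X_a^\dagger)\big).
\]
This map is bijective, and its inverse $X_a=\frac12(A_a+iA_{k+a})$ has norm at
most $1$. Hence $\|\mcL^{-1}\|\le2$ for small $\eps_0$ and $\hbar$,
independently of $\dim\mcH^*$. Since $t^{00}=O(\hbar^\infty)$ and
$t^{ab}=O(1)$, the map
\[
X\longmapsto-\mcL^{-1}\big(t^{00}+X_a^\dagger t^{ab}X_b\big)
\]
is a contraction of the ball of radius $4\|t^{00}\|$ for small $\hbar$. Its
fixed point solves (\ref{quad}) and is $O(\hbar^\infty)$.

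It follows that $W'^\dagger W'=1+O(\hbar^\infty)$, and we put
\begin{equation}\label{W}
W=W'(W'^\dagger W')^{-1/2},\qquad
a^*=W^\dagger\OpO(a)W,\qquad H^*=(h^{(2)})^* .
\end{equation}
The map $W$ is an isometry with $W^\dagger\hat T_\alpha W=0$. The bounds on
$\OpO(a)Y_i$ give
\begin{equation}\label{close}
\OpO(a)(W-Y_0)=O(\hbar^\infty)
\end{equation}
for admissible $a$. By (\ref{uncut}) the same holds for $a=T_\alpha$.

\subsubsection{Uncertainties and commutator algebra}

Because $\tau_\alpha=0$ on $B$, the symbol of
$V^\dagger\OpO(\chi T_\alpha)^2V$ on $B$ begins with
\[
\tfrac\hbar4\Delta_Z(\tau_\alpha^2)=\tfrac\hbar2|\nabla_Z\tau_\alpha|^2
=\tfrac\hbar2(1+O(\eps)).
\]
With (\ref{loc}), (\ref{uncut}) and (\ref{close}), this determines
$W^\dagger\hat T_\alpha^2W$ to leading order.

Let $a,b$ be admissible and independent of $\hbar$, and let $E'<E$. By
(\ref{close}) and the last statement of (S3),
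\[
a^*b^*\Pi_{E'}=\Pi\,a^Vb^V\Pi_{E'}+O(\hbar^\infty).
\]
On $B$ the operator $a^Vb^V$ has the leading symbol $(ab)\circ\iota$. Since
$\iota$ is symplectic, $[a^V,b^V]$ has the leading symbol
$i\hbar\{a,b\}_D\circ\iota$. Now (\ref{loc}) gives the product and commutator
formulas below. In them $\{a,b\}_D$ is extended from a neighbourhood of
$\iota(\bar B)$ in $TM$ to an admissible symbol.

\subsubsection{The resultant system}

We have proved the following.

\medskip\noindent{\bf Theorem.} {\it
Let $M=G^{-1}(0)\subset\R^N$ be a compact regular level set of any
codimension $k<N$, and let $E>0$. There is $\eps_0>0$ such that the following
holds for every constant commutator matrix $\Omega$ with
$\eps=\|\Omega-J\|\le\eps_0$.

\smallskip\noindent{\rm i)} For all $0<\hbar\le1$, the Hamiltonian $H^{(3)}$ of
{\rm(\ref{H3})} is essentially self-adjoint and bounded below, with discrete
spectrum. Its asymptotic expansion is the ACCS-expansion {\rm(\ref{exp})},
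and on $B$ its leading symbol is $(\frac12v^2)\circ\iota$.

\smallskip\noindent{\rm ii)} For all sufficiently small $\hbar$, the system
$\mcS^*=(\mcH^*,x^*,v^*,H^*)$ defined by {\rm(\ref{W})} satisfies
\[
T_\alpha^*=0\ \mbox{ exactly},\qquad
W^\dagger\hat T_\alpha^2W=\tfrac\hbar2\big(1+O(\eps)+o(1)\big)
\qquad(\alpha=1,\dots,2k).
\]
In particular $G^*=0$ at all times.

\smallskip\noindent{\rm iii)} For admissible $a$ one has
$a^*=\Pi a^V\Pi+O(\hbar^\infty)$. In particular, the eigenvalues of $H^*$
agree up to $O(\hbar^\infty)$ with the eigenvalues of $H^{(3)}$ not
exceeding $E$.

\smallskip\noindent{\rm iv)} For $E'<E$ and admissible $a,b$ independent of
$\hbar$,
\[
\big(a^*b^*-(ab)^*\big)\Pi_{E'}=O(\hbar),\qquad
\big([a^*,b^*]-i\hbar\,\{a,b\}_D^{\,*}\big)\Pi_{E'}=O(\hbar^2).
\]}

\section{Discussion and Concluding remarks}

For $k=1$, $\Omega=J$ and no variables $u$, we have $\mcU=1$, and our two
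projections use the same ACCS as the first two in \cite{N1}. By
(\ref{series}) and (\ref{comp}), the expansion of $H^{(3)}$ on $B$ is then
the series $H^{(2)}$ of \cite{N1} on the level set $G=0$. The Theorem realizes
that series as the expansion of an operator and extends it to every
codimension. It also extends it to the algebra (\ref{OmN}), and to any other
constant algebra near the canonical one, while keeping the constraint.

The equation $T^*_\alpha=0$ has the meaning given to reduced operators in
\cite{N1}: all matrix elements between physical states vanish. The
constraints cannot annihilate these states, because
$[\hat T_a,\hat T_{k+a}]$ has the leading symbol $i\hbar(1+O(\eps))$ on
$\iota(B)$. By ii), their fluctuations saturate the resulting uncertainty
relation up to a factor $1+O(\eps)+o(1)$.

The coordinates of $\mcS^*$ are noncommutative along $M$. Let $P$ be the
orthogonal projection onto $T_xM$. On $TM$ the functions $x'=x-\nu_aG^a$ agree
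with $x$, have gradient $(P,0)$, and have brackets $O(\eps)$ with $T$. Hence
\[
\{x^i,x^j\}_D=(P\,\Omega_{xx}P)^{ij}+O(\eps^2),
\]
where $\Omega_{xx}$ is the coordinate block of $\Omega$. The dynamics is also
changed. Take a simple closed plane curve of length $\ell$, with
$\Theta^{12}=\theta$ and $\Xi=0$. The symplectic potential is
$v\cdot dx+\frac\theta2(v_1dv_2-v_2dv_1)$. Motion with counterclockwise speed
$c$ therefore has the action $\ell c+\pi\theta c^2$ and the period
$(\ell+2\pi\theta c)/|c|$. The two senses of motion have different periods.

The result has three limitations. First, the reduced coordinates do not obey
the constant algebra, as they do in \cite{N1}. Appendix A.2 shows that this
algebra is in general incompatible with the conservation of $G$. Second,
the energy is bounded in terms of $\eps$. Appendix A.3 shows that the
constraints do cease to be second class at some finite speed, but we have
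not determined the best $\eps_0$. Third, the corrections depend on the
choice of the ACCS and of the Gaussian state, as in \cite{N1}. We make no
claim that they are unique.

\appendix

\section{The constraint in the constant algebra}

Let $k=1$ and $n=\nabla G/|\nabla G|$, and let $S=dn$ be the shape operator of
$M$. For an antisymmetric matrix $\Theta'$, the vector $\Theta'n$ is tangent to
$M$. We claim that
\begin{equation}\label{sard}
\Theta'\ne0\quad\Longrightarrow\quad S\Theta'n\ne0\
\mbox{ at some point of }M .
\end{equation}
By Sard's theorem there is a unit vector $e$ with $\Theta'e\ne0$ such that $e$
and $-e$ are regular values of the Gauss map. At a maximum of $e\cdot x$ on
$M$ we have $n=\pm e$. There $S$ is invertible, which proves (\ref{sard}).

\subsection{Non-conservation of $G$}

By Eqs.~(4.28), (4.45) and (4.49) of \cite{N1}, the classical limit of the
final system constructed there is
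\[
H_{\rm cl}=\tfrac12p\cdot Pp=\tfrac12\big(p^2-(n\cdot p)^2\big),
\]
with the brackets (\ref{OmN}) for $(x,p)$. Put $\Theta'=\Omega_{xx}$, which is
nonzero when $\Theta\ne0$. On $M$ we find
\begin{equation}
\{G,H_{\rm cl}\}=\nabla G\cdot\Omega_{xv}Pp
+|\nabla G|\,(n\cdot p)\,(p\cdot S\Theta'n).
\end{equation}
The first term is linear in $p$. The second is quadratic and, by
(\ref{sard}), is not identically zero. So $G$ is not conserved.

Tangential initial momenta do not avoid this. For $\Xi=0$ the first term
vanishes, and at $n\cdot p=0$ the equations of motion give $\dot x=p$ and
$\dot p=0$. Therefore
\[
\ddot G=|\nabla G|\,(p\cdot Sp)\,(p\cdot S\Theta n).
\]
This is nonzero for generic tangential $p$ at the point found above. The
same conclusions hold for the noncommutative systems of \cite{N2}, whose
kinetic term has the same classical limit, when the potential is zero.

\subsection{No small correction restores the constraint}

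Take $N=3$, $G=\frac12(x^2-1)$, $\Xi=0$ and $\Theta\neq0$. After a rotation,
$\Theta^{12}=-\Theta^{21}=\theta$ are the only nonzero entries. The flow of $G$
is $\dot x=\Theta x$, $\dot p=-x$. After the time $2\pi/|\theta|$ it has
returned $x$, $p_1$ and $p_2$ to their initial values and has shifted $p_3$ by
$-2\pi x^3/|\theta|$.

Let $H$ be any $C^1$ function with $\{G,H\}=0$ on $\{G=0\}$. It is constant
along this flow, so at each $x\in M$ with $x^3\neq0$ it is periodic in $p_3$
with period $2\pi|x^3/\theta|$. Letting $x^3\to0$, continuity shows that $H$ is
independent of $p_3$ on the equator. There $H_{\rm cl}$ takes the values $0$
and $\frac12$ at $p=0$ and $p=(0,0,1)$. Hence
\[
\sup_{x\in M,\ |p|\le1}|H-H_{\rm cl}|\ge\tfrac14 ,
\]
however small $\theta\ne0$ is.

\subsection{The bound on the speed}

For $k=1$ and any $\Omega$, the bracket of our two constraints on $TM$ is
\[
\{T_1,T_2\}=n\cdot\Omega_{xv}n-v\cdot S\,\Omega_{xx}n .
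\]
Its first-order approximation appears in \cite{N3}. If $\Omega_{xx}\neq0$,
then by (\ref{sard}) it is a nonconstant affine function of $v\in T_xM$ for
some $x$, and so it has a zero. The Dirac bracket therefore does not exist
on all of $TM$.

\section{Divergence of the series on the three-sphere}

Take $N=4$ and $G=\frac12(x^2-1)$. We compute the kinetic term of the series
$H^{(2)}$ of \cite{N1} at $G=0$ from its definition, Eqs.~(4.10) and (4.24)
there.\footnote{In the expanded formula (A1a) of \cite{N1}, the first sum in
$\mathcal U^{kl}_{\rm II}$ carries the prefactor $\hbar^2/4$. The definition
gives $\hbar/2$.} In this appendix $\langle\cdot\rangle$ denotes the formal
series (\ref{series}), and $\chi=1$.

Here $\mu=-v^2/x^2$ and
\[
\pi\cdot\nabla G(x+\pi)-G(x+\pi)=\tfrac12\pi^2-G(x).
\]
The part of (\ref{h1}) quadratic in $v$ is therefore $\frac12a(x)v^2$, with
\[
a(x)=1+\Big\langle\frac{x^2-1-\pi^2}{|x+\pi|^2}\Big\rangle
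=2-\frac{1+2\hbar}{x^2}.
\]
For the second equality, note that $f=|x|^{-2}$ is harmonic in four
dimensions. Hence $\langle f(x+\pi)\rangle=f(x)$ and
$\langle\pi^2f(x+\pi)\rangle=2\hbar f(x)$.

In the tube coordinates $\sigma=x/|x|$ and $x^2=1+2s$. The part of the symbol
quadratic in $\rho$ is $\frac12|\rho|^2a/x^2$. The second projection averages
it over $s$, with $\langle(2s)^{2n}\rangle=(2n-1)!!\,(2\hbar)^n$. Thus
\[
\Big\langle\frac1{1+2s}\Big\rangle=\sum_{n\ge0}(2n-1)!!\,(2\hbar)^n,\qquad
\Big\langle\frac1{(1+2s)^2}\Big\rangle=\sum_{n\ge0}(2n+1)!!\,(2\hbar)^n .
\]
The coefficient of $\frac12|\rho|^2$ is then
\begin{equation}
\Big\langle\frac2{1+2s}-\frac{1+2\hbar}{(1+2s)^2}\Big\rangle
=1-\sum_{n\ge1}2n\,(2n-1)!!\,(2\hbar)^n=1-4\hbar-48\hbar^2-\cdots .
\end{equation}
This series has zero radius of convergence.

\end{document}
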